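\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vup}{\bar{\rm v}_\epsilon}
\newcommand{\vlow}{\underline{\rm v}_\epsilon}
\newcommand{\fl}{\underline f}

\begin{document}

\title{A Short Proof of the Brunet--Derrida Correction\\ for KPP Equations with Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a class of stochastic KPP equations that includes
\[
\partial_tu=\partial_x^2u+u(1-u)+\epsilon\sqrt{u(1-u)}\,\dot W
\quad\text{and}\quad
\partial_tu=\partial_x^2u+u(1-u)+\epsilon\sqrt{u}\,\dot W,
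\]
Mueller, Mytnik and Quastel showed that the front has speed
\[
2-\pi^2|\log\epsilon^2|^{-2}+\mathcal O\big(|\log\epsilon|^{-3}\log|\log\epsilon|\big).
\]
We give a short proof, based on It\^o's formula for Laplace functionals. It needs no uniqueness assumption and improves both error terms. The upper bound has the constant predicted by Brunet, Derrida, Mueller and Munier.
\end{abstract}

\section{The KPP equation with noise and its front speed}

The subject of this note is the equation
\begin{equation}\label{spde}
\partial_tu=\partial_x^2u+f(u)+\epsilon\sigma(u)\dot W,\qquad t\ge0,\quad x\in\R,\quad u\ge0,
\end{equation}
driven by a space-time white noise $\dot W$. The coefficients are continuous, and for some $K,a^*,u^*>0$ and $0\le b<1$ they satisfy
\begin{gather}
f'(0)=1,\qquad -Ku^2\le f(u)\le\min\{u,\,1+bu\},\label{hypf}\\
\sigma^2(u)\le u\ \text{ for all }u,\qquad \sigma^2(u)\ge a^*u\ \text{ for }u\le u^*.\label{hyps}
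\end{gather}
The initial data are measurable, with
\begin{equation}\label{hyp0}
0\le u_0(x)\le{\rm const}\cdot e^{|x|},\qquad \liminf_{x\to-\infty}u_0(x)>0,\qquad \int_0^\infty u_0(x)\,dx<\infty .
\end{equation}
The hypotheses of \cite{MMQ} imply these, with $b=0$. Both equations in the abstract are covered.

A \emph{solution} is a weak solution in the usual sense. It is a non-negative adapted random field, continuous for $t>0$, that satisfies the mild form of (\ref{spde}) (see \cite{Wal}) and on each bounded time interval is at most $Me^{M|x|}$ for some random $M<\infty$. We locate its front at $r(t)=\sup\{x:u(t,x)>0\}$ and put
\[
\vlow=\liminf_{t\to\infty}\frac{r(t)}t,\qquad \vup=\limsup_{t\to\infty}\frac{r(t)}t,\qquad \Lambda=|\log\epsilon^2| .
\]
For Wright--Fisher noise, $\sigma^2(u)=u(1-u)$, and data with a compact interface, the two speeds are equal and deterministic \cite{MS,MMR}.

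Without noise, KPP fronts started from a step travel at speed $2$. Brunet and Derrida \cite{BD} modelled the noise by switching off the growth where $u<\epsilon^2$, and predicted that the speed drops by $\pi^2\Lambda^{-2}$. With Mueller and Munier \cite{BDMM} they refined the prediction to
\begin{equation}\label{bdmm}
2-\frac{\pi^2}{\Lambda^2}+\frac{(6+o(1))\pi^2\log\Lambda}{\Lambda^3}.
\end{equation}
Conlon and Doering \cite{CD} obtained the lower bound $2-C\Lambda^{-2}\log\Lambda$. Mueller, Mytnik and Quastel \cite{MMQ} then proved the Brunet--Derrida conjecture, with an error of the order in (\ref{bdmm}). For related results on branching particle systems with selection, see \cite{BG,Mai}.

The proof in \cite{MMQ} splits the solution along a moving Dirichlet boundary into two coupled SPDEs. One part is controlled by large deviation estimates over long times, the other is shown to die out, and the process is restarted by the strong Markov property. The couplings rest on a comparison principle, for which uniqueness in law is assumed. The same scheme is followed in \cite{BMS} for non-Lipschitz drifts, and we know of no other proof. The argument below uses none of these steps.

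For $0<a<1$, let $\alpha(a)$ be the largest $\alpha\le1$ such that $f(u)\ge(1-a)u$ on $[0,\alpha]$.

\begin{theorem}\label{main}
Assume (\ref{hypf})--(\ref{hyp0}). There are $C$ and $\epsilon_0>0$, depending only on $K,b,a^*,u^*$, such that for $0<\epsilon\le\epsilon_0$ every solution of (\ref{spde}) satisfies, almost surely,
\begin{align}
\vup&\le2-\frac{\pi^2}{(\Lambda+3\log\Lambda+\log\log\Lambda)^2}+\frac C{\Lambda^3},\label{upper}\\
\vlow&\ge2\Big(1-a-\frac{\pi^2}{(\Lambda-7\log\Lambda+\log\alpha(a))^2}\Big)^{1/2}-\frac C{\Lambda^3}.\label{lower}
\end{align}
In (\ref{lower}), $a\in(0,\frac12]$ is any number with $\Lambda-7\log\Lambda+\log\alpha(a)\ge10$. For (\ref{upper}), $C$ and $\epsilon_0$ do not depend on $K$.
\end{theorem}

The bound (\ref{upper}) is one half of (\ref{bdmm}). Expanding the fractions gives the inequalities of \cite[Theorem 1.1]{MMQ}.

\begin{cor}\label{cor}
Let $\alpha=\alpha(|\log\epsilon|^{-3})$. For all small $\epsilon$,
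\begin{equation}\label{mmqup}
\vup\le2-\frac{\pi^2}{\Lambda^2}+\frac{8\pi^2\log|\log\epsilon|}{\Lambda^3},
\end{equation}
and, provided $|\log\alpha|\le(\Lambda\log\Lambda)^{1/2}$,
\begin{equation}\label{mmqlow}
\vlow\ge2-\frac{\pi^2}{\Lambda^2}-\frac{2\pi^2[\,9\log|\log\epsilon|-\log\alpha\,]}{\Lambda^3}.
\end{equation}
\end{cor}

\begin{proof}
Use $\log|\log\epsilon|=\log\Lambda-\log2$ and
\begin{equation}\label{expand}
(\Lambda-m)^{-2}=\Lambda^{-2}+2m\Lambda^{-3}+(3+o(1))m^2\Lambda^{-4},\qquad m=o(\Lambda).
\end{equation}
Then (\ref{upper}) gives (\ref{mmqup}) with $6+o(1)$ in place of $8$. With $a=|\log\epsilon|^{-3}$ and $m=7\log\Lambda-\log\alpha$, (\ref{lower}) gives (\ref{mmqlow}) with $7+\frac32+o(1)$ in place of $9$.
\end{proof}

{\it Remark on the proviso.} It holds whenever $1-f(u)/u=\mathcal O(|\log u|^{-6})$ as $u\to0$, in particular if $f'$ is H\"older continuous near $0$. In \cite{MMQ} (we refer to the arXiv version) the inequality (\ref{mmqlow}) is stated without it, but some such condition is necessary. Section \ref{sec:example} gives an $f$ satisfying all the hypotheses of \cite{MMQ} for which (\ref{mmqlow}) is false along a sequence with $|\log\alpha|\le3(\Lambda\log\Lambda)^{1/2}$. The unexpanded bound (\ref{lower}) is the form that holds for all $f$.

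\smallskip
{\it Remark on sources.} The sine profile (\ref{phi}) comes from \cite{BD}. Its use as a weight on a window of length $\Lambda+3\log\Lambda$ follows \cite{BBS,Mai}, and Lemma \ref{jump} is modelled on the picture of rare forward jumps in \cite{BDMM}. Lemma \ref{support} uses the standard method of \cite{Isc,Tri}; see also \cite[Section 2]{MMR}. Lower bounds by oriented percolation appear in \cite{MT,CD,MMQ}. Lemma \ref{laplace} is suggested by the self-duality of the second equation in the abstract \cite{HT}, and it is proved by the classical device of differentiating along the unperturbed flow (see \cite{HHJM}). What is new here, as far as we know, is the pair of one-step inequalities in Lemmas \ref{jump} and \ref{laplace}, and their use in place of couplings.

\smallskip
Section \ref{sec:steps} derives the theorem from three lemmas, \ref{moments}, \ref{support} and \ref{laplace}, which are proved in Sections \ref{sec:moments}--\ref{sec:laplace}. Apart from standard stochastic calculus and parabolic theory, the only outside input is the contour estimate (\ref{contour}) for independent oriented percolation.

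\section{Main steps of the proof}\label{sec:steps}

\subsection{Test functions}

We write $u_t=u(t,\cdot)$ and $\ip vw=\int vw\,dx$. Primes denote $x$-derivatives, and $P_t$ is convolution with $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Constants $C$ depend only on $K,b,a^*,u^*$, and $K$ enters only in Section \ref{sec:lower}. Constants $C_\epsilon$ may also depend on $\epsilon$, which is always small.

For smooth $\varphi(t,x)$ with Gaussian decay in $x$, the mild equation gives (see \cite[Theorem 2.1]{Shi})
\begin{equation}\label{weak}
d\ip{u_t}{\varphi_t}=\big[\ip{u_t}{\partial_t\varphi_t+\varphi_t''}+\ip{f(u_t)}{\varphi_t}\big]dt+\epsilon\int\varphi_t\,\sigma(u_t)\,W(dt\,dx).
\end{equation}
We use the equation only through (\ref{weak}). Hence each estimate stated from time $0$ can be translated in space, and holds from time $n$ conditionally on $\F_n$, with $u_n$ in place of $u_0$.

\begin{lemma}\label{moments}
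For integers $p\ge1$ and $0<t\le4$,
\[
\E\,u(t,x)^p\le C_p\big[(P_tu_0(x))^p+\epsilon^{2p-2}P_tu_0(x)\big].
\]
\end{lemma}

Given the case $p=1$, truncation extends (\ref{weak}) to the weights used below. These are non-negative, piecewise smooth and $C^1$ in $x$, and they are bounded together with their derivatives by a multiple of $\min\{1,e^{\lambda x}\}$ for some $\lambda>1$. (The term with $f^-$ converges monotonically, and the others converge in $L^1$.) By It\^o's formula and $f(u)\le u$ we get two facts. First, the drift of $1-e^{-\ip{u_t}{\varphi_t}}$ is
\begin{equation}\label{drift}
e^{-\ip{u_t}{\varphi_t}}\int\Big[u\,(\partial_t\varphi+\varphi'')+f(u)\varphi-\frac{\epsilon^2}2\sigma^2(u)\varphi^2\Big]dx .
\end{equation}
Second, the weight $\omega(x)=(1+e^{-2x})^{-1}$ has $0\le\omega'\le2\omega$ and $|\omega''|\le4\omega$, so
\begin{equation}\label{super}
e^{-5t}\ip{u_t}\omega\ \text{ is a supermartingale.}
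\end{equation}

The next lemma passes from small mass to exact vanishing. The size of its constant will not matter.

\begin{lemma}\label{support}
$\Prob\big(r(t)>1\text{ for some }t\in[3,4]\big)\le C_\epsilon\ip{u_0}\omega$, where $C_\epsilon$ does not depend on $u_0$.
\end{lemma}

Both bounds use the same profile. Given a length $L$ and a speed $c$, put $k=\pi/L$ and
\begin{equation}\label{phi}
g(x)=k^{-1}\sin(kx)\,\one_{[0,L]}(x),\qquad \phi(x)=e^{cx/2}g(x).
\end{equation}
On $(0,L)$ it solves $\phi''-c\phi'+(c^2/4+k^2)\phi=0$.

\subsection{Upper bound}

Take $L=\Lambda+3\log\Lambda+\log\log\Lambda$ and $c=2\sqrt{1-k^2}\le2-\pi^2/L^2$. We continue $\phi$ by an exponential on the left, where saturation limits the growth, and by a constant on the right, where the noise cancels it.

Let $x_1=2/\sqrt{1-b}$ and $\lambda=\phi'(x_1)/\phi(x_1)=c/2+k\cot(kx_1)$. As $\epsilon\to0$ we have $\lambda\to1+1/x_1$ and $\lambda^2-c\lambda\to(1-b)/4-1$. So for small $\epsilon$,
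\[
1<\lambda<2,\qquad \lambda^2-c\lambda\le-b .
\]
The maximum of $\phi$ is at $x_2=L-k^{-1}\arcsin k$, and $\phi(x_2)=e^{cx_2/2}\asymp e^L$. Define
\[
\Phi(x)=\eta\cdot\begin{cases}\phi(x_1)e^{\lambda(x-x_1)},&x\le x_1,\\ \phi(x),&x_1\le x\le x_2,\\ \phi(x_2),&x\ge x_2,\end{cases}
\qquad \eta=\frac2{a^*\epsilon^2\phi(x_2)}\asymp\frac1{\Lambda^3\log\Lambda}.
\]
Then $\Phi$ is $C^1$, $0\le\Phi'/\Phi\le\lambda$ everywhere, and $\Phi'/\Phi\ge\frac12$ on $(-\infty,L/2]$. Put
\[
Z_t(y)=\int u(t,x)\Phi(x-ct-y)\,dx,\qquad h(z)=1-e^{-z},\qquad \ell=2\log(1/\eta).
\]
The following lemma says that, relative to speed $c$, the front advances no faster than if it made jumps of size $\ell$ at rate $C\eta$.

\begin{lemma}\label{jump}
For all $y$, \ $\E\,h(Z_1(y))\le h(Z_0(y))+C\eta\,h(Z_0(y-\ell))$.
\end{lemma}

\begin{proof}
By translation, take $y=0$. If $Z_0(0)>\Lambda$ the claim is trivial, since then $1-h(Z_0(0))\le\epsilon^2\le\eta\,h(Z_0(-\ell))$. So assume $Z_0(0)\le\Lambda$.

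For all $u\ge0$ and almost all $x$,
\begin{equation}\label{pointwise}
u(\Phi''-c\Phi')+f(u)\Phi-\frac{\epsilon^2}2\sigma^2(u)\Phi^2\le(u\wedge1)\Phi\,\one_{x<x_1}+C\epsilon^2u^2\Phi^2 .
\end{equation}
Indeed, for $x<x_1$ the left side is at most $(f(u)-bu)\Phi$. For $x_1<x<x_2$ it is at most $(f(u)-u)\Phi\le0$. For $x>x_2$ we have $\Phi=2/(a^*\epsilon^2)$, so it is at most $\frac12\epsilon^2\Phi^2(a^*u-\sigma^2(u))$, and $a^*u-\sigma^2(u)\le(a^*/u^*)u^2$. By (\ref{drift}),
\[
\E\,h(Z_1(0))-h(Z_0(0))\le I_1+I_2,
\]
where $I_1,I_2$ are the expected integrals over $[0,1]\times\R$ of the two terms on the right of (\ref{pointwise}), with $\Phi$ evaluated at $x-ct$.

Since $\Phi(x-ct)\le Ce^{2|x-z|}\Phi(z)$ for $t\le1$, the function $v_t(x)=\Phi(x-ct)P_tu_0(x)$ satisfies
\[
\|v_t\|_1\le CZ_0(0),\qquad \|v_t\|_\infty\le Ct^{-1/2}Z_0(0).
\]
The first bound and Lemma \ref{moments} give $\E Z_t(y)\le CZ_0(y)$ for $y=0$, and hence for all $y$.

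We estimate $I_1$ in two ways. Using $u\wedge1\le1$ gives $I_1\le C\eta$. Also $x_1+\ell\le L/2$, so $\Phi(x)\le e^{-\ell/2}\Phi(x+\ell)=\eta\Phi(x+\ell)$ for $x<x_1$. Using $u\wedge1\le u$ therefore gives $I_1\le C\eta Z_0(-\ell)$. Together these show $I_1\le C\eta\,h(Z_0(-\ell))$.

For $I_2$, use Lemma \ref{moments} with $p=2$, the bound $\epsilon^2\Phi\le C$, and $h(z)\ge z/(1+z)$:
\[
I_2\le C\epsilon^2\int_0^1\!\!\int(v_t^2+v_t)\,dx\,dt\le C\epsilon^2\big(Z_0(0)^2+Z_0(0)\big)\le C\epsilon^2\Lambda^2h(Z_0(0)).
\]
This is at most $\eta\,h(Z_0(-\ell))$.
\end{proof}

\begin{proof}[Proof of (\ref{upper})]
As $y\to\infty$, $\ip{u_0}{\omega(\cdot-y)}\to0$, so $r(3)<\infty$ almost surely by Lemma \ref{support}. Since $\lambda>1$, Lemma \ref{moments} then gives $\int u_3e^{\lambda x}dx<\infty$ almost surely. Conditioning on $\F_3$, we may assume that $\int u_0e^{\lambda x}dx<\infty$.

Now $\Phi(x)\le Ce^{\lambda x}$ and $h(z)\le z^{1/(\lambda\ell)}$, so $h(Z_0(y))\le Me^{-y/\ell}$ for some $M<\infty$ and all $y$. Lemma \ref{jump} and induction give
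\[
\E\,h(Z_n(y))\le M(1+C_1\eta)^ne^{-y/\ell},
\]
where $C_1$ is $e$ times the constant of the lemma. Take $y_n=(C_1+1)\eta\ell n$. Since $\omega\le C_\epsilon\Phi$, Lemma \ref{support} applied at time $n$ yields
\[
\Prob\Big(\sup_{n+3\le t\le n+4}r(t)>cn+y_n+1\Big)\le\E\min\{1,C_\epsilon Z_n(y_n)\}\le C_\epsilon Me^{-\eta n}.
\]
By Borel--Cantelli, $\vup\le c+(C_1+1)\eta\ell\le c+C\Lambda^{-3}$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Fix $a$ as in the theorem. Write $\alpha=\alpha(a)$ and $B=(K+1)/\alpha$. Considering $u\le\alpha$ and $u>\alpha$ separately, we see that
\[
f(u)\ge\fl(u):=(1-a)u-Bu^2,\qquad u\ge0 .
\]
Let $S_t$ be the flow of the deterministic equation $\partial_tw=w''+\fl(w)$ on bounded non-negative functions. It preserves order. For test functions much smaller than $\epsilon^{-2}$, the stochastic solution does almost as well as this flow.

\begin{lemma}\label{laplace}
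Let $\psi\ge0$ be continuous with compact support, let $I$ be a bounded interval, and put $\kappa=2\epsilon^2(B+\|\psi\|_\infty)$. Then
\[
\E\,e^{-\ip{u_1}\psi}\le\exp\big\{-e^{-\kappa}\ip{S_1(u_0\one_I)}\psi\big\}.
\]
\end{lemma}

Apart from the factor $e^{-\kappa}$, the exponent is linear in $\psi$. This will supply the independence needed for percolation.

In (\ref{phi}) we now take
\[
L=\Lambda-7\log\Lambda+\log\alpha,\qquad c^2/4+k^2=1-a-C_0\delta,\qquad \delta=\Lambda^{-3},
\]
with a constant $C_0$ to be fixed shortly. For small $\epsilon$ we have $1\le c\le2$, and the constants $C$ in Lemma \ref{det} and (\ref{onestep}) do not depend on $C_0$.

\begin{lemma}\label{det}
For bounded $v\ge0$ and $|s|\le\delta$,
\[
\ip{S_1v}{\phi(\cdot-c-s)}\ge e^{(C_0-C)\delta}\min\{\ip v\phi,\ \alpha\delta\}.
\]
\end{lemma}

\begin{proof}
Put
\[
\tilde\phi(x)=e^{c^2/4+k^2}P_1\phi(x-c)=e^{k^2+cx/2}P_1g(x).
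\]
Comparison with the Dirichlet heat flow on $[0,L]$ gives $P_1g\ge e^{-k^2}g$, so $\tilde\phi\ge\phi$. Also $|g'|\le1$, and $g(x)\ge\frac2\pi\min\{x,L-x\}$ with $L\ge10$. Hence on $[-1,L+1]$ we have $\tilde\phi\ge1/C$ and $|\tilde\phi'|\le C\tilde\phi$.

Let $z$ be the minimum in the statement. Since $S_1$ preserves order and $\tilde\phi\ge\phi$, we may decrease $v$ so that it is supported in $[0,L]$ and $\ip v{\tilde\phi}=z$. Then $\|v\|_1\le C\alpha\delta$, so $BS_tv\le Be^tP_tv\le C\delta t^{-1/2}$ for $t\le1$. The equation for $S_tv$ now gives $S_1v\ge e^{1-a-C\delta}P_1v$. Therefore
\[
\ip{S_1v}{\phi(\cdot-c-s)}\ge e^{(C_0-C)\delta}\ip v{\tilde\phi(\cdot-s)}\ge e^{(C_0-C)\delta}e^{-C|s|}z.\qedhere
\]
\end{proof}

For the rest of this section put
\[
\theta=\frac\Lambda{\alpha\delta},\qquad Z_n(y)=\theta\int u(n,x)\phi(x-cn-y)\,dx .
\]
The choice of $L$ makes $\epsilon^2\theta e^L=\delta$ and $\epsilon^2B\le C\delta$. Let $y_i$ be finitely many points, with at most four in any unit interval, counting multiplicity. Let $|s_i|\le\delta$ and $0<\nu\le1$. Apply Lemma \ref{laplace} at time $n$, with $I$ large and
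\[
\psi=\nu\theta\sum_i\phi(\cdot-c(n+1)-y_i-s_i).
\]
Since $\phi(x)\le(L-x)e^x$ on $[0,L]$, we have $\|\psi\|_\infty\le C\theta e^L$, so $\kappa\le C\delta$. Lemma \ref{det}, applied to each summand, gives
\begin{equation}\label{onestep}
\E\Big[e^{-\nu\sum_iZ_{n+1}(y_i+s_i)}\,\Big|\,\F_n\Big]\le\prod_i\exp\big\{-\nu e^{(C_0-C)\delta}\min\{Z_n(y_i),\Lambda\}\big\}.
\end{equation}
We fix $C_0=C+1$, with $C$ as in (\ref{onestep}).

Let $T=\lceil1/\delta\rceil$, $q=e^{-\Lambda/2}$ and $p=(1-q)^T$, so that $p\to1$ as $\epsilon\to0$. For finite $A\subset\Z$, let $(A_n)$ be oriented bond percolation started from $A_0=A$, independent of $u$. That is, each $j\in A_n$ places each of $j-1$ and $j+1$ in $A_{n+1}$ independently with probability $p$. Define
\[
F_n(A)=\exp\Big\{-\sum_{j\in A}Z_{nT}(j)\Big\}.
\]

\begin{lemma}\label{perc}
$\E F_n(A)\le\E F_0(A_n)$.
\end{lemma}

\begin{proof}
By induction it suffices to show $\E F_{n+1}(A)\le\E F_n(A_1)$. For a finite set of bonds $\mathcal B\subset\Z\times\{-1,1\}$ and $0\le i\le T$, put
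\[
\Xi_i(\mathcal B)=\prod_{(j,s)\in\mathcal B}\exp\big\{-2^{-i/T}Z_{nT+i}\big(j+s(1-i/T)\big)\big\}.
\]
The points that appear lie in two translates of $\Z$, and they move by $1/T\le\delta$ when $i$ increases by one. So (\ref{onestep}) applies. We have $2^{1/T}\le e^\delta$, and for $\nu\ge\frac12$ and $z\ge0$,
\[
e^{-\nu\min\{z,\Lambda\}}\le q+(1-q)e^{-\nu z}.
\]
Hence $\E\,\Xi_{i+1}(\mathcal B)\le\E\,\Xi_i(\mathcal B')$, where $\mathcal B'$ is obtained from $\mathcal B$ by deleting each bond independently with probability $q$.

Apply this $T$ times, starting from $\Xi_T(A\times\{-1,1\})=F_{n+1}(A)$. Each bond survives with probability $p$. For the set $\mathcal B$ of survivors, $\Xi_0(\mathcal B)\le F_n(\{j+s:(j,s)\in\mathcal B\})$, and this set of endpoints has the law of $A_1$.
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
Take $A=\{-4n,-4n+2,\dots,-2n\}$. The classical contour estimate \cite[Section 10]{Dur} says that, for $p$ close enough to $1$, percolation started from these $n+1$ neighbouring sites satisfies
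\begin{equation}\label{contour}
\Prob(A_m=\emptyset\text{ for some }m)\le Ce^{-n}.
\end{equation}
We have $A_n\subset(-\infty,-n]$, and by (\ref{hyp0}) there is $z>0$ with $Z_0(j)\ge z$ for all sufficiently negative $j$. Choose $\beta\in(0,1]$ with $e^{-z}\le(1-p)^{2\beta}$. For large $n$, Lemma \ref{perc} and Jensen's inequality give
\begin{equation}\label{Fsmall}
\E F_n(A)\le\big(\E(1-p)^{2|A_n|}\big)^\beta=\Prob(A_{n+1}=\emptyset)^\beta\le Ce^{-\beta n}.
\end{equation}

It remains to deduce a bound on $r(t)$ at all times. Write $F_n(A)=e^{-\ip{u_{nT}}\psi}$. Here $\psi$ has compact support and $0\le\psi\le C_\epsilon\one_{[y,\infty)}$, with $y=(cT-4)n\ge0$. Let $\tau$ be the first $t\ge(n-1)T$ with $r(t)\le y-n$. By continuity, $u_\tau$ vanishes on $[y-n,\infty)$. For $x\le y-n$ and $0\le s\le T$,
\[
P_s\psi(x)\le C_\epsilon e^{-(y-x)^2/4T}\le C_\epsilon e^{-n^2/8T}\omega(x).
\]
By (\ref{weak}), $e^{nT-t}\ip{u_t}{P_{nT-t}\psi}$ is a supermartingale for $t\le nT$. Optional stopping, for this process and then for (\ref{super}), gives
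\[
\E\big[\ip{u_{nT}}\psi;\,\tau\le nT\big]\le C_\epsilon e^{-n^2/8T}\,\E\ip{u_{\tau\wedge nT}}\omega\le C_\epsilon e^{5nT-n^2/8T}\ip{u_0}\omega .
\]
Since $1\le e^{-x}+x$, the probability $\Prob(\tau\le nT)$ is at most the sum of this bound and (\ref{Fsmall}), so it is summable in $n$. Thus almost surely, for all large $n$, we have $r(t)>(cT-5)n$ throughout $[(n-1)T,nT]$. Hence $\vlow\ge c-5\delta$, and (\ref{lower}) follows from the definition of $c$.
\end{proof}

\section{Moments}\label{sec:moments}

\begin{proof}[Proof of Lemma \ref{moments}]
Fix $(t,x)$ and put $X_s=e^{t-s}P_{t-s}u_s(x)$ for $s<t$. By (\ref{weak}) and $f(u)\le u$, this non-negative process has non-positive drift. Since $\sigma^2(u)\le u$ and $G_s^2\le s^{-1/2}G_s$, its quadratic variation grows at rate at most $C\epsilon^2(t-s)^{-1/2}X_s$. Let $\mu_p=\sup_{s<t}\E X_s^p$. It\^o's formula, localization and Fatou's lemma give
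\[
\mu_1\le X_0,\qquad \mu_p\le X_0^p+C_p\epsilon^2\mu_{p-1}\quad(p\ge2).
\]
By induction, $\mu_p\le C_p(X_0^p+\epsilon^{2p-2}X_0)$. Let $s\uparrow t$ and apply Fatou's lemma once more.
\end{proof}

\section{Proof of Lemma \ref{support}}

Put $Y=\ip{u_0}\omega$. We may assume $Y\le1$. Let
\[
\tau=\inf\{t\ge2:u(t,x)>u^*\text{ for some }x\ge0\}.
\]
Between times $2$ and $\tau$ we have $\sigma^2(u)\ge a^*u$ on $[0,\infty)$.

\smallskip
{\it Step 1: $\Prob(\tau<4)\le CY$.} For integers $j\ge0$ put $m_j=\int u_0(y)e^{-2|y-j|}dy$, so that $\sum_jm_j\le CY\le C$. For $1\le s\le4$ we have $P_su_0(y)\le Cm_je^{2|y-j|}$. By Lemma \ref{moments},
\begin{equation}\label{mj}
\E\,u(s,y)^p\le C_p\,m_je^{2p|y-j|}.
\end{equation}
Since $f(u)\le u$, for $t>1$ we have $e^{-t}u(t,x)\le P_{t-1}u_1(x)+N(t,x)$, where
\[
N(t,x)=\epsilon\int_1^t\!\!\int e^{-s}G_{t-s}(x-y)\sigma(u(s,y))\,W(ds\,dy).
\]
On the box $Q_j=[2,4]\times[j,j+1]$ we have $G_{t-1}(x-y)\le Ce^{-3|y-j|}$, so (\ref{mj}) gives $\E\sup_{Q_j}P_{t-1}u_1(x)\le Cm_j$.

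For $z=(t,x)$ and $\bar z=(\bar t,\bar x)$ in $Q_j$, let $\Gamma(s,y)=G_{t-s}(x-y)-G_{\bar t-s}(\bar x-y)$, with $G_s=0$ for $s\le0$. Integrating over $[1,4]\times\R$, we have the standard bounds $\iint\Gamma^2\le C|z-\bar z|^{1/2}$ and $\iint\Gamma^2e^{12|y-j|}\le C$. The inequalities of Burkholder and H\"older, with (\ref{mj}), give
\[
\E|N(z)-N(\bar z)|^{12}\le C\Big(\iint\Gamma^2\Big)^5\iint\Gamma^2\,\E u^6\le Cm_j|z-\bar z|^{5/2}.
\]
In the same way $\E|N(z)|^{12}\le Cm_j$. Since $5/2>2$, Kolmogorov's continuity theorem gives $\E\sup_{Q_j}|N|^{12}\le Cm_j$. Hence $\Prob(\sup_{Q_j}u>u^*)\le Cm_j$ by Markov's inequality. Sum over $j$.

\smallskip
{\it Step 2: a singular test function.} For $\gamma>0$ and $2\le t\le4$ put
\[
\rho=\gamma+(3-t)_++(1-x)_+^2,\qquad \varphi=\frac{52}{a^*\epsilon^2}\,e^{22(4-t)}\,\frac{\omega(x)}\rho .
\]
Then $|\partial_t\rho|\le1$, $\rho'^2\le4\rho$ and $\rho''\ge0$. With the bounds on $\omega'$ and $\omega''$, this gives
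\[
\frac{\partial_t\varphi+\varphi''+\varphi}\varphi\le\Big(-22+\frac1\rho\Big)+\Big(4+\frac8{\sqrt\rho}+\frac8\rho\Big)+1\le13\Big(\frac1\rho-1\Big).
\]
For $x\le0$ we have $\rho\ge1$, so the right side is non-positive. For $x\ge0$ we have $\omega\ge\frac12$, so it is at most $\frac12a^*\epsilon^2\varphi$. By (\ref{drift}), the process $1-e^{-\ip{u_t}{\varphi_t}}$ stopped at $\tau$ is a supermartingale on $[2,4]$.

Moreover $\varphi_2\le C_\epsilon\omega$ uniformly in $\gamma$. The maximal inequality and (\ref{super}) give
\[
\Prob\Big(\tau\ge4,\ \sup_{2\le t\le4}\ip{u_t}{\varphi_t}>1\Big)\le2\,\E\ip{u_2}{\varphi_2}\le C_\epsilon Y .
\]
As $\gamma\downarrow0$, $\varphi$ increases, and it tends to $\infty$ on $[3,4]\times[1,\infty)$. So the probability that $\tau\ge4$ and $u$ is positive somewhere on this set is at most $C_\epsilon Y$. Together with Step 1, this proves the lemma.\qed

\section{Proof of Lemma \ref{laplace}}\label{sec:laplace}

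We apply It\^o's formula to $\ip{S_{1-t}u_t}\psi$, after smoothing $u$.

\smallskip
{\it Step 1: derivatives of the flow.} Cut $\fl$ off smoothly on the negative axis, so that it vanishes below $-1$. This does not affect non-negative solutions. The Sobolev space $H^2(\R)$ is an algebra, so $S_t$ is a smooth map on it, and
\[
J_t(U)=\ip{S_tU}\psi
\]
is of class $C^{1,2}$ on $[0,1]\times H^2$. Differentiating $J_{t+s}(U)=J_t(S_sU)$ at $s=0$ gives
\begin{equation}\label{backward}
\partial_tJ_t(U)=DJ_t(U)[U''+\fl(U)].
\end{equation}

Fix $U\ge0$ and $t\le1$, and put $V_s=\fl'(S_sU)\le1$. For $0\le s\le t$, let $\xi_s$ and $\psi_s$ solve the linearized equation and its adjoint:
\[
\partial_s\xi_s=\xi_s''+V_s\xi_s,\quad \xi_0=\xi;\qquad\quad -\partial_s\psi_s=\psi_s''+V_s\psi_s,\quad \psi_t=\psi .
\]
The second variation of $S_sU$ solves the linearized equation with source $-2B\xi_s^2$. Therefore
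\[
DJ_t(U)[\xi]=\ip{\xi_s}{\psi_s}\ \text{ for every }s,\qquad D^2J_t(U)[\xi,\xi]=-2B\int_0^t\ip{\xi_s^2}{\psi_s}\,ds .
\]
By the maximum principle, $0\le\psi_s\le eP_{t-s}\psi$. If $\xi\ge0$ and $\|\xi\|_1\le1$, then also $0\le\xi_s\le eP_s\xi\le s^{-1/2}$. For such $\xi$ it follows that
\begin{equation}\label{derivs}
0\le DJ_t(U)[\xi]\le e\|\psi\|_\infty,\qquad -4B\,DJ_t(U)[\xi]\le D^2J_t(U)[\xi,\xi]\le0 .
\end{equation}
In particular $J_t$ is concave along the segment from $0$ to $U$. Since $J_t(0)=0$,
\begin{equation}\label{concave}
DJ_t(U)[U]\le J_t(U).
\end{equation}

\smallskip
{\it Step 2: a supermartingale.} Let $\rho$ be a smooth probability density supported in $[-1,1]$, and let $\chi$ be a smooth compactly supported cutoff with $0\le\chi\le1$. Put
\[
\xi^z(x)=\chi(x)\rho(x-z),\qquad U_t=\chi\cdot(\rho*u_t)=\int\xi^z\,u(t,z)\,dz .
\]
By (\ref{weak}), $U_t$ is a non-negative It\^o process in $H^2$:
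\begin{gather*}
dU_t=\big[U_t''+\fl(U_t)+R_t\big]dt+\epsilon\int\xi^z\sigma(u(t,z))\,W(dt\,dz),\\
R_t=\chi\cdot(\rho*f(u_t))-\fl(U_t)-2\chi'\cdot(\rho*u_t)'-\chi''\cdot(\rho*u_t).
\end{gather*}
Apply It\^o's formula in Hilbert space \cite[Chapter 4]{DZ} to $Y_t=J_{1-t}(U_t)$. By (\ref{backward}), the drift and the rate of quadratic variation of $Y$ are
\[
DJ[R_t]+\frac{\epsilon^2}2\int D^2J[\xi^z,\xi^z]\,\sigma^2(u(t,z))\,dz
\quad\text{and}\quad
\epsilon^2\int\big(DJ[\xi^z]\big)^2\sigma^2(u(t,z))\,dz,
\]
where the derivatives are those of $J_{1-t}$ at $U_t$. From $\sigma^2(u)\le u$ and (\ref{concave}),
\[
\int DJ[\xi^z]\,\sigma^2(u(t,z))\,dz\le DJ[U_t]\le Y_t .
\]
Put $\mathcal E_t=e\ip{R_t^-}{P_{1-t}\psi}$, so that $DJ[R_t]\ge-\mathcal E_t$. By (\ref{derivs}), the drift of $Y$ is at least $-\mathcal E_t-2B\epsilon^2Y_t$, and its rate of quadratic variation is at most $e\epsilon^2\|\psi\|_\infty Y_t$. Since $\kappa\ge2B\epsilon^2+\frac e2\epsilon^2\|\psi\|_\infty$, the bounded process
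\[
\exp\Big\{-e^{-\kappa(1-t)}Y_t-\int_0^t\mathcal E_s\,ds\Big\}
\]
is a supermartingale. Thus
\begin{equation}\label{smoothed}
\E\exp\Big\{-\ip{U_1}\psi-\int_0^1\mathcal E_s\,ds\Big\}\le\exp\big\{-e^{-\kappa}\ip{S_1U_0}\psi\big\}.
\end{equation}

\smallskip
{\it Step 3: removing the smoothing.} Take $\chi=\chi_0(\cdot/n)$ with $\chi_0=1$ near $0$. Let $n\to\infty$, and then let $\rho$ concentrate at $0$. For $t>0$, $R_t$ converges pointwise to $f(u_t)-\fl(u_t)\ge0$. Since $u$ grows at most exponentially and $P_{1-t}\psi$ has Gaussian tails, $\int_0^1\mathcal E_s\,ds\to0$ almost surely by dominated convergence. So the left side of (\ref{smoothed}) tends to $\E e^{-\ip{u_1}\psi}$.

On the right side, $U_0\one_I\to u_0\one_I$ in $L^1$. As $\fl'\le1$, the map $S_1$ is Lipschitz in $L^1$ on non-negative data. Hence $\ip{S_1U_0}\psi\ge\ip{S_1(U_0\one_I)}\psi\to\ip{S_1(u_0\one_I)}\psi$. This proves the lemma and completes the proof of Theorem \ref{main}.\qed

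\section{The proviso in Corollary \ref{cor}}\label{sec:example}

This section is not needed for the theorem. Take $\sigma^2(u)=u(1-u)_+$, and continuous data $0\le u_0\le1$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $s_0=a_1=\frac12$. Choose $\epsilon_n$ inductively, and with $\Lambda_n=|\log\epsilon_n^2|$ set
\[
m_n=3(\Lambda_n\log\Lambda_n)^{1/2},\qquad s_n=e^{-m_n},\qquad a_{n+1}=|\log\epsilon_n|^{-3}.
\]
We require $2s_n<s_{n-1}$, $a_{n+1}<a_n/2$, and one more smallness condition below.

Define $f(u)=(1-a_n)u$ on $[2s_n,s_{n-1}]$ and $f(u)=1-u$ for $u\ge1$. Interpolate linearly in the gaps and put $f(0)=0$. Then $f$ is Lipschitz, $f'(0)=1$, $f>0$ on $(0,1)$, and $f(u)/u$ is non-increasing. There is a $[0,1]$-valued solution, unique in law, by \cite[Theorem 1.1]{MMR}. So the hypotheses of \cite{MMQ} hold. At $\epsilon=\epsilon_n$ we have $\alpha\ge s_n$, and (\ref{mmqlow}) would give
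\[
\vlow\ge2-\frac{\pi^2}{\Lambda_n^2}-\frac{2\pi^2m_n+18\pi^2\log\Lambda_n}{\Lambda_n^3}.
\]

On the other hand, $u/(2s_n)$ has the same front as $u$. It solves an equation of the form (\ref{spde}) with $\epsilon^2=\epsilon_n^2/(2s_n)$, whose coefficients satisfy (\ref{hypf}) and (\ref{hyps}) with $b=1-a_n$, $a^*=\frac12$, $u^*=1$ and some $K$. The constants in (\ref{upper}) for this equation depend only on $a_n$, which was fixed before $\epsilon_n$. Apply (\ref{upper}) with $\Lambda=\Lambda_n-m_n+\log2$ and expand by (\ref{expand}). As $\epsilon_n\to0$ with $a_n$ fixed,
\[
\vup\le2-\frac{\pi^2}{\Lambda_n^2}-\frac{2\pi^2m_n+(27-6-o(1))\pi^2\log\Lambda_n}{\Lambda_n^3}.
\]
If each $\epsilon_n$ is small enough, the two displays contradict each other. So (\ref{mmqlow}) fails at every $\epsilon_n$.

\end{document}
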